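\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A tiling calculus for taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the double branched covers of alternating tangles. This class of manifolds with torus boundary contains the Seifert fibered spaces over the disk, but its typical member is hyperbolic. Using tilings by rectangles, we show that the slopes detected by taut foliations are exactly those that are not strict L-space slopes, and we compute this interval from integer approximations to Ohm's law. As an application, a union of two such manifolds along incompressible boundary is an L-space if and only if it has no coorientable taut foliation. The same holds for every Dehn filling, with at most one exception per manifold.
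\end{abstract}

\maketitle

\section{Introduction}

An L-space is a rational homology sphere $Y$ with $\dim\HFhat(Y)=|H_1(Y;\Z)|$, where Floer homology has coefficients in $\Z/2\Z$. An L-space never carries a coorientable taut foliation \cite{OS-genus,KR,Bowden}. The L-space conjecture \cite{BGW,Juhasz} predicts the converse for irreducible manifolds, together with a third equivalent condition on left-orders. Hanselman and Watson proved it for unions of two Seifert fibered pieces \cite{HW}, and it is now known for graph manifolds \cite{BC,HRRW}.

The argument has two halves. The first determines the L-space slopes of a piece and their behaviour under gluing, and has since been extended well beyond the Seifert setting \cite{RR,HRW}. The second determines exactly which boundary slopes are realized by foliations. It goes back to Jankins, Neumann and Naimi \cite{JN,Naimi} and depends on the Seifert fibration. In this paper we supply the second half for a large class of hyperbolic pieces, and prove:

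\begin{thm}\label{thm:main}
Suppose that $Y=M_1\cup_h M_2$, where each $M_i$ is the double branched cover of an alternating tangle and neither is a solid torus. The following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is an L-space;
\item[(ii)] $Y$ has no coorientable taut foliation.
\end{enumerate}
\end{thm}

Tangles have four ends, and their diagrams are assumed to be prime (see Section \ref{sub:networks}). The gluing map $h$ is arbitrary. The Seifert fibered spaces over the disk are the double covers of Montesinos tangles, and these become alternating after twisting their endpoints. For such pieces, Theorem \ref{thm:main} is the statement about foliations in \cite[Theorem 1.1]{HW}.

An alternating tangle is encoded by a \emph{network}: a plane graph $\Gamma$ with terminals $s$ and $t$. Write $M_\Gamma$ for the double branched cover. Unless this is a solid torus, we may take $\Gamma$ to be \emph{reduced}, meaning that no edge joins $s$ to $t$ and no edge separates them. Slopes are identified with $\Q\cup\{\infty\}$ in such a way that the negative slopes give alternating links. Let $\LL_M$ be the set of L-space filling slopes of $M$, and let $\LL_M^\circ$ be its interior.

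Orient the edges of $\Gamma$ arbitrarily. A \emph{flow} of value $I$ is an integer function $i$ on the edges that is conserved at every vertex other than $s$ and $t$, with net amount $I$ leaving $s$. A \emph{tension} of value $V$ is the coboundary $v=dx$ of an integer function on the vertices with $x(t)-x(s)=V$. Call the pair $(i,v)$ \emph{admissible} if $I,V\ge0$ and
\[|i_e-v_e|\le 1\quad\text{for every edge } e.\]

\begin{thm}[Detection]\label{thm:detection}
Let $\Gamma$ be a reduced network for which $M=M_\Gamma$ is not a solid torus. Then the extrema
\[r_+=\max\frac{I-1}{V+1},\qquad r_-=\min_{V\ge2}\frac{I+1}{V-1}\]
over admissible pairs are attained, and $r_-\le1\le r_+$. For a rational slope $r$, the following are equivalent:
\begin{enumerate}
\item[(i)] $r\in[r_-,r_+]$;
\item[(ii)] $r\notin\LL_M^\circ$;
\item[(iii)] $r$ is detected by a coorientable taut foliation of $M$.
\end{enumerate}
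\end{thm}

When $\Gamma$ is a union of paths joined in parallel, this is a form of the Jankins--Neumann--Naimi formula. The equivalence of (ii) and (iii) is the foliation part of a question that Hanselman and Watson raise for exteriors of L-space knots. It answers that question for every such exterior that double covers an alternating tangle. Note that $M$ is not assumed to fiber over the circle.

Detection is the notion suited to gluing along incompressible tori. Dehn filling needs a separate argument.

\begin{thm}[Filling]\label{thm:filling}
Let $M$ be as in Theorem \ref{thm:detection} and let $r\neq1$ be a rational slope. Then $M(r)$ has a coorientable taut foliation if and only if it is not an L-space.
\end{thm}

Two matters are left open. We do not treat left-orders. We also do not settle the slope $1$ in general; it corresponds to closing the tangle with one non-alternating crossing. Remark \ref{rem:fine} gives a sufficient condition for a foliation at this slope. Example \ref{ex:exception} shows that the slope really can be exceptional, since the filling may be a reducible non-L-space.

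\subsection*{Related work}
For Seifert fibered spaces the equivalence is due to Lisca and Stipsicz \cite{LS}. Among hyperbolic manifolds, Nie constructs foliations in the expected range for surgeries on positive braid closures \cite{Nie}. See also Lyu and Nie on $(1,1)$-knots \cite{LN}, and Dunfield's census \cite{Dunfield}.

Massoni and Zung study the multislopes realized by foliations transverse to a flow \cite{MZ}, extending the ziggurats of Calegari and Walker \cite{CW}. The idea of filling by way of two foliations with slopes on either side, and a pair of contact structures, comes from \cite{Massoni,MZ}. We include a proof of the case that we need.

The tilings are those of Brooks, Smith, Stone and Tutte \cite{BSST}, and the polyhedron in Section \ref{sub:model} is the usual checkerboard polyhedron. Our torsion calculation is a relative version of the correspondence between Kauffman states and orientations in Greene's work \cite{Greene}. The new step is to turn two terms of the torsion into a tiling, and that tiling into a foliation of the extremal slope.

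\subsection*{Structure of the paper}
Section \ref{sec:background} states the results we use. Section \ref{sec:calculus} builds $M_\Gamma$ from a tiling and introduces slope fields. Section \ref{sec:slopes} extracts a tiling from an endpoint of $\LL_M$. Section \ref{sec:foliations} produces taut foliations from pairs of slope fields. Section \ref{sec:proofs} proves the three theorems.

\section{Background and conventions}\label{sec:background}

\subsection{Detection and gluing}
A \emph{knot manifold} is a compact, connected, orientable, irreducible three-manifold whose boundary is an incompressible torus. A rational slope on its boundary is \emph{detected by a taut foliation} if some coorientable taut foliation meets the boundary transversely, in a foliation with no Reeb annuli and with a closed leaf of that slope. Foliations need only be topological, since their leaves can be smoothed by an isotopy \cite{Calegari}.

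\begin{thm}\label{thm:known-gluing}
Let $M$, $M_1$ and $M_2$ be knot manifolds.
\begin{enumerate}
\item A rational slope of $M$ detected by a taut foliation is not in $\LL_M^\circ$ \cite{BGH}.
\item If $h$ matches two rational slopes detected by taut foliations, then $M_1\cup_hM_2$ has a coorientable taut foliation \cite[Theorem 1.1]{BGH}.
\item If $M_1\cup_hM_2$ is not an L-space, then there is a rational slope $\gamma\notin\LL^\circ_{M_1}$ with $h(\gamma)\notin\LL^\circ_{M_2}$ \cite{HRW}.
\end{enumerate}
\end{thm}

\subsection{Turaev torsion}
Let $M$ be a rational homology solid torus and put $H=H_1(M;\Z)$. Fix a non-zero homomorphism $\phi\colon H\to\R$. The Turaev torsion, defined up to translation, expands as a series
\[\tau=\sum_{h\in H}a_h[h]\]
with $a_h=0$ for $\phi(h)\ll0$ and $a_h=1$ for $\phi(h)\gg0$.

Suppose that $M$ is simple homotopy equivalent to the complex of a presentation of deficiency one, and let $w$ be a word with $\phi(w)\neq0$. Then, up to sign and translation, $(1-[w])\tau$ is the determinant of the abelianized Fox matrix of the relators together with $w$ \cite{Turaev}.

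Call $M$ \emph{Floer simple} if it has two L-space slopes. This is the same as being simple loop-type in the sense of \cite{HW}; see \cite{HRRW}.

\begin{thm}[Rasmussen and Rasmussen {\cite[Theorem 1.6]{RR}}]\label{thm:RR}
Let $M$ be Floer simple. Either $\LL_M$ consists of all slopes other than the rational longitude, or $\LL_M$ is a closed interval. In the second case, each endpoint is the slope of a class $\gamma\in H_1(\partial M)$, not necessarily primitive, such that $\phi(\gamma)>0$ and, for some $h\in H$,
\[a_h\neq0\quad\text{and}\quad a_{h+\gamma}=0.\]
\end{thm}

As in \cite{HRRW}, we use this with $\Z/2\Z$ coefficients.

\subsection{Contact pairs}
A cooriented plane field $\ker\omega$ is a positive confoliation if $\omega\wedge d\omega\ge0$, and a negative one if $\omega\wedge d\omega\le0$. On a closed oriented three-manifold, a smooth confoliation other than the foliation of $S^1\times S^2$ by spheres can be $C^0$-approximated by contact structures of the same sign \cite{ET}.

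\begin{thm}[Massoni \cite{Massoni}]\label{thm:Massoni}
Suppose that a closed oriented three-manifold carries a positive and a negative cooriented contact structure, and that some smooth volume-preserving vector field is positively transverse to both. Then it has a coorientable taut foliation.
\end{thm}

\subsection{Networks and tilings}\label{sub:networks}
A \emph{network} is a plane graph $\Gamma$ with distinct vertices $s,t$ on its outer face, subject to one condition. Let $\hat\Gamma$ be obtained by adding an edge $e_0$ from $s$ to $t$ in that face. We require that $\hat\Gamma$ be connected, with no loops and no cut vertices. The two faces of $\hat\Gamma$ that meet $e_0$ are called \emph{left} and \emph{right}. The other faces, and the vertices other than $s$ and $t$, are \emph{interior}.

The medial graph of $\hat\Gamma$ is the projection of a prime alternating link diagram. Removing a ball around the crossing at $e_0$ leaves a tangle, and these are our alternating tangles. Requiring primeness excludes only reducible manifolds and solid tori.

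If an edge joins $s$ to $t$ or separates them, then a flype moves its crossing next to the boundary, where it can be untwisted. This does not change the double cover. Hence $M_\Gamma$ is a solid torus or comes from a reduced network.

Give the edges of $\Gamma$ positive conductances and apply a voltage between $s$ and $t$. Every edge lies on a simple path from $s$ to $t$, so for generic conductances every edge carries a non-zero current. The construction of \cite{BSST} then tiles a rectangle $R$ by rectangles, one for each edge $e$. The width $w_e$ of the tile is the current in $e$, and its height $h_e$ is the drop in potential. Each vertex becomes a horizontal segment and each face a vertical segment. The terminals $s$ and $t$ are the bottom and top of $R$, and the left and right faces are its sides. Each end of an interior segment lies in the interior of a perpendicular segment.

By a \emph{tiling} we mean one of these, with the two axes rescaled as convenient. If $\Gamma$ is reduced, then no tile has the full width or the full height of $R$. Exchanging the axes gives a tiling for the \emph{dual network}, which is then also reduced. Duality exchanges flows with tensions.

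\section{Tiling calculus}\label{sec:calculus}

\subsection{A model for the double cover}\label{sub:model}
Fix a tiling of the unit square $R$, and use coordinates $(a,b,z)$ on $R\times[0,1]$. For each interior segment $\sigma$, choose a smooth function $d_\sigma\colon\sigma\to[\frac13,\frac23]$. It should equal $\frac13$ near the ends of $\sigma$, and $\frac23$ near each point where another segment ends on $\sigma$. Cut $R\times[0,1]$ open along the slits
\[\{(a,b,z):(a,b)\in\sigma,\ z\le d_\sigma(a,b)\},\]
and call the resulting ball $P$. The curves $z=d_\sigma$ are the \emph{tips} of the slits.

The boundary of $P$ consists of the tiles at $z=0$, the \emph{back square} at $z=1$, and one further face for each segment. That face is made of the two sides of the slit or, for a side of $R$, is a wall of the box. Colour it black if the segment is horizontal and white if it is vertical. The black and white faces meet along arcs, which we call the edges of $P$. This pattern is the medial graph of $\hat\Gamma$ with each crossing enlarged to a square, and the back square corresponds to $e_0$.

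Take four copies $P_{\epsilon\delta}$ of $P$, where $\epsilon,\delta\in\{+,-\}$. Glue $P_{\epsilon+}$ to $P_{\epsilon-}$ along the black faces, and $P_{+\delta}$ to $P_{-\delta}$ along the white faces. The result is a manifold $X$. Its boundary consists of a torus $T_e$ for each edge of $\Gamma$, made of four copies of the tile, and a torus $T_0$ made of four copies of $R$. Each torus is obtained by unfolding a rectangle across its sides. A curve that runs $p$ times around vertically and $q$ times around horizontally, in the unfolded coordinates, has \emph{slope} $p/q$.

The quotient of $X$ by $(\epsilon,\delta)\mapsto(-\epsilon,-\delta)$ is the double of $P$ along its coloured faces. This is $S^3$ with a ball removed at each crossing, and the branch set consists of the edges of $P$. Filling $T_e$ along slope $1$ inserts a crossing, and all these crossings have the same type relative to the colouring. Therefore
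\[M_\Gamma=X\cup\bigcup_e W_e,\]
where $W_e$ is a solid torus whose meridian has slope $1$ on $T_e$. The boundary of $M_\Gamma$ is $T_0$.

The back square faces the opposite way from the tiles, so the negative slopes on $T_0$ give connected alternating diagrams. These fillings are L-spaces \cite{OS-branched}, and hence $M_\Gamma$ is Floer simple. Passing to the dual network preserves the manifold, up to orientation, and replaces each slope $r$ by $1/r$.

Define one-forms on $X$ by setting $\ba=\epsilon\,da$ and $\bb=\delta\,db$ on $P_{\epsilon\delta}$. Their local primitives, together with $z$, form charts away from the tips. Near a tip they form a double cover branched along it, and we use the smooth structure of that cover. Thus $\ba$ and $\bb$ are smooth closed forms. Orient $X$ by $\ba\wedge\bb\wedge dz$. Each tip is transverse to the kernel of $\bb-\ba$, so this form has no zeros.

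\subsection{Slope fields}

\begin{definition}
A \emph{slope field} is a smooth positive function $m$ on the four copies of $R$ that equals $1$ near every segment.
\end{definition}

Regard $m$ as a function on $X$ that is independent of $z$. The form
\[\omega=\bb-m\,\ba\]
is smooth, nowhere zero and integrable, so it defines a cooriented foliation of $X$. On each boundary torus the leaves are increasing curves in the unfolded coordinates, and have a well defined asymptotic slope. Denote it by $\rho_e(m)$ on $T_e$ and by $\rho_0(m)$ on $T_0$. These are rotation numbers. They are monotone in $m$ and depend continuously on the return maps.

\begin{definition}
A slope field is a \emph{supersolution} if $\rho_e<1$ for every edge $e$ of $\Gamma$. It is a \emph{subsolution} if $\rho_e>1$ for every edge $e$.
\end{definition}

\subsection{Staircases}
We want supersolutions for which $\rho_0$ is large. The next lemma obtains them from the fact that a reflection in a horizontal side changes a parity.

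Let $p$ and $q$ be positive integers, and rescale a tiling so that it fills $[0,p]\times[0,q]$. A \emph{row} is a strip $k<b<k+1$ with $k\in\Z$. Write $n_e$ for the number of rows that meet the tile $e$.

\begin{lem}\label{lem:staircase}
If $w_e<n_e$ for every $e$, then the tiling carries a supersolution with $\rho_0\ge p/q$.
\end{lem}

\begin{proof}
We work in the rescaled coordinates, so that $T_0=\R^2/(2p\Z\times2q\Z)$. Consider the vertical segments
\[E_{j,k}=\{j\}\times[k,k+1],\qquad j,k\in\Z,\quad j+k\text{ even}.\]
For small $\eta>0$, choose a smooth function $\chi\colon T_0\to[0,1]$ that equals $1$ within distance $\eta/2$ of these segments and vanishes at distance greater than $\eta$. Put $m=\eta+\eta^{-2}\chi$. For the moment we ignore the condition near the segments of the tiling.

First consider $T_0$. Let $j+k$ be even, and suppose that a leaf has height at least $k$ at abscissa $j-\frac12$. Then it has height greater than $k+1$ at abscissa $j+\frac12$. Otherwise it would have slope at least $\eta^{-2}$ over an interval of length $\eta$, while rising by at most $1$. By induction,
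\begin{equation}\label{eq:trap}
\text{the leaf through $(-\tfrac12,0)$ has height greater than $2pq$ at abscissa $2pq-\tfrac12$.}
\end{equation}
In $q$ horizontal periods this leaf rises by more than $p$ vertical periods. Hence $\rho_0\ge p/q$.

Now consider $T_e$. The integer heights and the two horizontal sides of the tile cut this torus into $2n_e$ horizontal bands. A band lying in the row $k<b<k+1$ is called \emph{even} or \emph{odd} according to the parity of $k$ if $\delta=+$, and according to the parity of $k+1$ if $\delta=-$. This is the parity of the corresponding row of $T_0$. Adjacent bands have opposite parities, because either $k$ changes by one or $\delta$ changes sign.

Let $3\kappa$ be the least height of a band, and assume $2\eta<\kappa$. Reflection in a vertical side of $R$ preserves the parity of an integer abscissa. So in the middle third of a band we have $m=\eta$, except where $a$ is within $\eta$ of an integer having the parity of the band.

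Follow a leaf on $T_e$, and mark one point on it in the middle third of each band that it crosses. If the leaf comes within $\eta$ of such an integer there, mark a point where it does so. If not, it travels a horizontal distance of at least $\kappa/\eta>2$ in that middle third, and we mark the midpoint of this passage. In all cases the leaf travels a horizontal distance of at least $1-2\eta$ between consecutive marks. One vertical period contains $2n_e$ bands, and the horizontal period is $2w_e$. Therefore
\[\rho_e\le\frac{w_e}{(1-2\eta)\,n_e},\]
which is less than $1$ when $\eta$ is small.

Finally, alter $m$ in a thin neighbourhood of the segments so that it takes the required constant value near them, keeping it between fixed positive bounds. The leaves cross the segments uniformly transversely. So as the neighbourhood shrinks, the return maps on all the tori converge uniformly to the original ones. Both \eqref{eq:trap} and the inequalities $\rho_e<1$ are open conditions, and they persist.
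\end{proof}

\begin{cor}\label{cor:sub}
Every tiling for a reduced network carries a subsolution with $\rho_0\le1$.
\end{cor}

\begin{proof}
Exchange the axes and apply Lemma \ref{lem:staircase} with $p=q=1$. The hypothesis holds because no tile has the full height of $R$.
\end{proof}

\section{Characterizing slopes}\label{sec:slopes}

Throughout this section $M=M_\Gamma$ and $H=H_1(M;\Z)$.

\subsection{A presentation}
Fix any tiling and orient the edges of $\Gamma$ upwards. The union of $P_{++}$ with the solid tori $W_e$ is a handlebody. Let $y_e$ be the loop that runs up a vertical side of the tile $e$ in $P_{+-}$ and closes up in $P_{++}$. These loops are free generators of the fundamental group of the handlebody. The meridian of $W_e$ has slope $1$, so running from left to right along a horizontal side of the tile in $P_{-+}$ gives $y_e^{-1}$.

The ball $P_{+-}$ is attached to the handlebody along its tiles and black faces. Up to simple homotopy, this attaches one $2$-cell along the boundary of each interior white face. In the same way, $P_{-+}$ contributes one $2$-cell for each interior black face. The last ball $P_{--}$ is attached along a disk and contributes nothing. We obtain a presentation of deficiency one, with the following relations.
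\begin{itemize}
\item For each interior face, the product of the $y_e$ along its left side equals the product along its right side. Both are read from bottom to top.
\item For each interior vertex, the product of the $y_e$ over the tiles below it equals the product over the tiles above it. Both are read from right to left.
\end{itemize}

Let $u_1$ be the product of the $y_e$ along the right side of $R$, from bottom to top. Let $u_2$ be the product along the top of $R$, from right to left. Let $\alpha$ and $\beta$ be the vertical and horizontal circles of $T_0$, so that $p\alpha+q\beta$ has slope $p/q$. The walls of $P$ show that, after possibly reversing both circles,
\[u_1=\alpha\quad\text{and}\quad u_2=-\beta\quad\text{in }H.\]

Let $\phi(y_e)$ be the drop in potential along $e$ when every edge has conductance $1$ and the total drop is $1$. By Kirchhoff's laws this defines a homomorphism $\phi\colon H\to\R$. It satisfies $\phi(\alpha)=1$ and $\phi(\beta)=-C$, where $C>0$ is the effective conductance of $\Gamma$. Thus the rational longitude has slope $C$.

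\subsection{The torsion lies in a cube}

\begin{lem}\label{lem:cube}
Any two elements in the support of $(1-[\alpha-\beta])\tau$ differ by $\sum_eD_ey_e$, for some $D_e\in\{-1,0,1\}$.
\end{lem}

\begin{proof}
By the relations, there are $H$-valued functions $x$ on the vertices and $\psi$ on the faces, each of which increases by $y_e$ across the tile $e$. Here $x$ increases upwards and $\psi$ increases to the right. Normalize them to vanish on the bottom and on the left side of $R$, respectively. Then $x(t)=\alpha$, and $\psi=-\beta$ on the right side. Write $e_-$ for the vertex below $e$ and $e_r$ for the face to its right.

Form the Fox matrix of the relators and the word $u_1u_2$. After multiplying each row by a suitable element of $H$, the entries in column $e$ are as follows:
\begin{itemize}
\item $\pm[x(e_-)]$ in the row of each interior face adjacent to $e$;
\item $\pm[-\psi(e_r)]$ in the row of each interior vertex of $e$;
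\item in the last row, a term $[x(e_-)]$ if $e$ meets the right side of $R$, plus a term $[\alpha-\beta-\psi(e_r)]$ if $e$ meets the top.
\end{itemize}

Multiply column $e$ by $[\psi(e_r)-x(e_-)]$. Then multiply the row of a face $f$ by $[-\psi(f)]$, the row of a vertex $u$ by $[x(u)]$, and the last row by $[\beta]$. For a face $f$ adjacent to $e$, the difference $\psi(e_r)-\psi(f)$ is $0$ or $y_e$. For a vertex $u$ of $e$, so is $x(u)-x(e_-)$. The two possible terms in the last row become $1$ and $[y_e]$.

Every entry of column $e$ is now an integer combination of $1$ and $[y_e]$. So the determinant is supported on sums of distinct generators $y_e$. Up to sign and translation, this determinant is $(1-[\alpha-\beta])\tau$.
\end{proof}

\subsection{From endpoints to tilings}
All negative slopes are L-space slopes. By Theorem \ref{thm:RR}, the complement of $\LL_M^\circ$ is therefore an interval $[\lambda_-,\lambda_+]\subset[0,\infty]$. Either $\lambda_-=C=\lambda_+$, or $\lambda_-<C<\lambda_+$.

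\begin{prop}\label{prop:pair}
If $\lambda_-\neq\lambda_+$, then there is an admissible pair with $I\ge2$ and
\[\frac{I-1}{V+1}\ge\lambda_+.\]
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:RR} to the endpoint $\lambda_+$, obtaining $\gamma=p\alpha+q\beta$ and $h\in H$. Since $p/q=\lambda_+>C$ and $\phi(\gamma)>0$, we have $p>0$ and $q\ge0$.

Put $\mu=\alpha-\beta$, so that $\phi(\mu)>0$. The coefficient of $[g]$ in $(1-[\mu])\tau$ is $a_g-a_{g-\mu}$. The sequence $a_{h+j\mu}$ vanishes for $j\ll0$ but not for $j=0$. So the support of $(1-[\mu])\tau$ contains $h+j\mu$ for some $j\le0$. The sequence $a_{h+\gamma+j\mu}$ vanishes for $j=0$ but not for $j\gg0$. So the support also contains $h+\gamma+j\mu$ for some $j\ge1$. By Lemma \ref{lem:cube}, there is an integer $k\ge1$ with
\[(p+k)\alpha+(q-k)\beta=\sum_eD_ey_e,\qquad |D_e|\le1.\]

The kernel of $\Z^{E(\Gamma)}\to H$ is spanned by flows and tensions of value zero. The class $\alpha$ is represented by a flow of value $1$, and $-\beta$ by a tension of value $1$. Hence $D=i-v$, where $i$ is a flow of value $I=p+k$ and $v$ is a tension of value $V=q-k$.

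Orient each edge in the support of $i$ so that $i_e>0$. On these edges $v_e\ge i_e-1\ge0$. Since $I>0$, they contain a directed path from $s$ to $t$, and so $V\ge0$. Thus $(i,v)$ is admissible. Finally, $I-1\ge p\ge1$ and $V+1\le q$.
\end{proof}

\begin{prop}\label{prop:tiling}
Given an admissible pair with $I\ge2$, there is a tiling that carries a supersolution with $\rho_0\ge(I-1)/(V+1)$.
\end{prop}

\begin{proof}
Write $v=dx$ with $x(s)=0$, and orient the support of $i$ as above. Subtract directed cycles from $i$ until none remain, and call the resulting support $\Gamma'$. On its edges we still have $0<i_e\le v_e+1$. Every vertex of $\Gamma'$ lies on a directed path from $s$ to $t$, along which $x$ is non-decreasing. So $0\le x\le V$ on $\Gamma'$.

Since $\Gamma'$ has no directed cycles, we can choose heights $b(u)$ for its vertices that increase strictly along its edges and satisfy
\[b(s)=0,\qquad b(t)=V+1,\qquad x(u)<b(u)<x(u)+1\quad\text{for }u\ne s,t.\]
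An edge $e$ of $\Gamma'$ then spans $v_e+1$ rows. Put
\[w_e=\frac{I-1}{I}\,i_e<v_e+1,\]
and give $e$ the conductance for which its drop in $b$ produces the current $w_e$. Then $b$ is harmonic on $\Gamma'$ away from the terminals, with total current $I-1$.

Give the remaining edges of $\Gamma$ very small conductances, and perturb all conductances generically. Apply the voltage $V+1$. By the maximum principle, the remaining edges carry very small currents. Since $\Gamma'$ is connected, its potentials and currents are close to $b$ and $w$. After a slight horizontal rescaling we have a tiling of $[0,I-1]\times[0,V+1]$.

The tiles of $\Gamma'$ satisfy $w_e<v_e+1=n_e$, and the others satisfy $w_e<1\le n_e$. Now apply Lemma \ref{lem:staircase}.
\end{proof}

\section{Foliations and fillings}\label{sec:foliations}

\subsection{Fibrations of the torus}
Identify a boundary torus of $X$ with $\R^2/\Z^2$ by rescaling its unfolded coordinates.

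\begin{lem}\label{lem:fibration}
Let $m$ be a smooth positive function on $\R^2/\Z^2$, and suppose that the foliation $db=m\,da$ has asymptotic slope $\rho$. Let $r\neq\rho$ be a positive rational number. Then there is a closed form $\theta$, cohomologous to $db-r\,da$, with $\theta(\partial_a)<0<\theta(\partial_b)$. The slope $m'$ of $\ker\theta$ satisfies $m'>m$ everywhere if $r>\rho$, and $m'<m$ everywhere if $r<\rho$.
\end{lem}

\begin{proof}
By exchanging the axes, we may assume that $r>\rho$. Let $B_u(a,b)$ be the height, at abscissa $a+u$, of the leaf through $(a,b)\in\R^2$. Put
\[g=\frac1L\int_0^LB_u\,du.\]
Then $g-b$ is periodic and $\partial_bg>0$. Moreover
\[(\partial_a+m\partial_b)\,g=\frac{B_L-b}{L},\]
which tends uniformly to $\rho$ as $L\to\infty$. For large $L$, the form $\theta=dg-r\,da$ is therefore positive on $\partial_b$ and negative on $\partial_a+m\partial_b$. It follows that $\theta(\partial_a)<0$ and $m'>m$.
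\end{proof}

The leaves of $\ker\theta$ are the fibers of a fibration over the circle, and have slope $r$.

\subsection{Detection}
For the rest of this section, suppose that a single tiling carries both a supersolution $m^+$ and a subsolution $m^-$. Write $\rho^\pm=\rho_0(m^\pm)$. Let $\theta^\pm_e$ be the forms on $T_e$ obtained by applying Lemma \ref{lem:fibration} to $m^\pm$ with $r=1$.

\begin{prop}\label{prop:detect}
Every rational $r$ with $\rho^-\le r\le\rho^+$ is detected by a coorientable taut foliation of $M_\Gamma$.
\end{prop}

\begin{proof}
For $u\in[0,1]$, the form $u\theta_e^++(1-u)\theta_e^-$ defines a fibration of $T_e$ by increasing curves of slope $1$. Taken over all $e$, these fibrations give a foliation of each of the four copies of $R$. Its leaves are piecewise smooth and cross every segment transversely.

The preimages of these leaves in the $P_{\epsilon\delta}$ fit together to form a cooriented topological foliation of $X$. Indeed, near a coloured face, including near a tip, the unfolded coordinate along the corresponding segment is a common transverse coordinate for the adjacent copies. Extend the foliation over each $W_e$ by meridian disks.

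On $T_0$ the leaves are increasing curves, so there are no Reeb annuli. A closed curve of slope $-1$ in $T_0$ is a transversal that meets every leaf there. Every leaf of the foliation of $M_\Gamma$ meets $T_0$, so the foliation is taut.

The asymptotic slope on $T_0$ depends continuously on $u$. By Lemma \ref{lem:fibration} and monotonicity, it is at least $\rho^+$ when $u=1$ and at most $\rho^-$ when $u=0$. So it equals $r$ for some $u$. Since $r$ is rational, there is then a closed leaf of slope $r$.
\end{proof}

\subsection{Dehn filling}
The boundary leaves in Proposition \ref{prop:detect} need not all be closed, so that foliation need not extend over the filling. We pass through contact structures instead.

\begin{prop}\label{prop:fill}
For every rational $r$ with $\rho^-<r<\rho^+$, the manifold $Y=M_\Gamma(r)$ has a coorientable taut foliation.
\end{prop}

\begin{proof}
Let $\theta_0^\pm$ be the forms on $T_0$ obtained by applying Lemma \ref{lem:fibration} to $m^\pm$ and $r$. Each boundary torus $T$ of $X$ now carries two cohomologous forms $\theta^\pm$, whose kernels have the filling slope. Build $Y$ by attaching to each such $T$ a collar $T\times[0,2]$, with outward coordinate $u$, followed by a solid torus.

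We define plane fields $\xi^\pm$ on $Y$. On $X$, let $\xi^\pm=\ker(\bb-m^\pm\ba)$. On $T\times[0,1]$, use the same formula, but let the slope change monotonically with $u$ from $m^\pm$ to the slope of $\ker\theta^\pm$. Keep it independent of $u$ near both ends.

On $T\times[1,2]$, write $\theta^--\theta^+=dg$ and set
\[\xi^+=\ker\theta^+,\qquad \xi^-=\ker\big(\theta^++d(\chi(u)g)\big),\]
where $\chi$ decreases from $1$ to $0$ and is constant near both ends. The two plane fields agree near $u=2$. Extend them over the solid torus by the same fibration by meridian disks.

Both plane fields are integrable outside the collars $T\times[0,1]$. On these collars extend the coordinate $z$ by $z=-u$ for $T_e$, and by $z=1+u$ for $T_0$. For $\omega=\bb-m\ba$ we have
\[\omega\wedge d\omega=-\partial_zm\;\ba\wedge\bb\wedge dz.\]
In the case of $\xi^+$, the slope increases outwards at each $T_e$, because $\rho_e(m^+)<1$. It decreases outwards at $T_0$, because $\rho^+>r$. So $\partial_zm\le0$ throughout, and $\xi^+$ is a positive confoliation. In the same way $\xi^-$ is a negative confoliation. Neither is a foliation.

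We claim that every point of $Y$ lies on a closed curve that is positively transverse to both $\xi^+$ and $\xi^-$. In the solid tori this is clear. In the collars, both plane fields meet each level torus in lines of positive slope. So a straight closed curve of slope $-1$ in a level torus will do.

Consider next a point of $X$ that does not lie over a segment. Take the straight closed curve of slope $-1$ in $T_0$ that passes over the point, and make it dip in the $z$ direction to reach the point. It remains transverse because $\partial_z$ is tangent to both plane fields. Near the points over the segments, the two plane fields define the same foliation. An isotopy along its leaves, supported there, moves a nearby closed transversal onto any such point. This proves the claim.

Fix a volume form on $Y$. We may take each closed transversal to be embedded. A thin tube around it then supports a divergence-free vector field that is positively transverse to both plane fields wherever it is non-zero, and is non-zero along the curve. By compactness, a finite sum of these fields is positively transverse to $\xi^\pm$ everywhere.

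This sum remains positively transverse to contact structures that are sufficiently $C^0$-close to $\xi^+$ and $\xi^-$. Such contact structures exist, of the respective signs, by \cite{ET}. Theorem \ref{thm:Massoni} completes the proof.
\end{proof}

\section{L-spaces and taut foliations}\label{sec:proofs}

The point of Corollary \ref{cor:sub} is that it holds for every tiling. In particular, it holds for the tiling that Floer homology selects through Propositions \ref{prop:pair} and \ref{prop:tiling}.

\begin{proof}[Proof of Theorem \ref{thm:detection}]
Consider an admissible pair with $\sigma=(I-1)/(V+1)\ge1$. By Proposition \ref{prop:tiling} and Corollary \ref{cor:sub}, one tiling carries a supersolution with $\rho_0\ge\sigma$ and a subsolution with $\rho_0\le1$. By Proposition \ref{prop:detect}, every rational slope in $[1,\sigma]$ is detected by a taut foliation.

No edge separates $s$ from $t$, so there are two edge-disjoint paths between them. These give an admissible pair with $(I,V)=(2,0)$, for which $\sigma=1$. Thus $M$ carries a taut foliation transverse to its boundary, and so is irreducible. As it is not a solid torus, it is a knot manifold. Theorem \ref{thm:known-gluing}(1) now shows that $\lambda_-\le1\le\lambda_+$, and that
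\[\frac{I-1}{V+1}\le\lambda_+\]
for every admissible pair.

Equality is attained. If $\lambda_+=1$, use the pair with $(I,V)=(2,0)$. If $\lambda_+>1$, then $\lambda_-\neq\lambda_+$ and Proposition \ref{prop:pair} applies. Hence $r_+=\lambda_+$, and every rational slope in $[1,r_+]$ is detected by a taut foliation.

The same argument for the dual network shows that $r_-=\lambda_-$, and that every rational slope in $[r_-,1]$ is detected by a taut foliation. So (i) and (ii) are equivalent and imply (iii). Finally, (iii) implies (ii) by Theorem \ref{thm:known-gluing}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
An L-space has no coorientable taut foliation. Suppose then that $M(r)$ is not an L-space and that $r\neq1$. We cannot have $r_-=r_+$, since the only non-L-space slope would then be $1$. So $\LL_M$ is closed, and $r_-<r<r_+$.

Passing to the dual network if necessary, we may assume that $1<r<r_+$. Take an admissible pair that attains $r_+$. Proposition \ref{prop:tiling} and Corollary \ref{cor:sub} give a supersolution and a subsolution on one tiling, with
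\[\rho^-\le1<r<r_+\le\rho^+.\]
Now apply Proposition \ref{prop:fill}.
\end{proof}

\begin{example}
Let $\Gamma$ consist of two paths from $s$ to $t$, of lengths $2$ and $3$. Then $M_\Gamma$ is a trefoil exterior and $C=\frac56$. The pair with $(I,V)=(2,0)$ attains $r_+=1$, and this filling is $S^3$. Next put drops of $3$ and a flow of $2$ on the shorter path, and drops of $2$ and a flow of $1$ on the longer one. This pair has $(I,V)=(3,6)$ and attains $r_-=\frac45$. The filling at that slope is the Poincar\'e homology sphere.
\end{example}

\begin{remark}\label{rem:fine}
Suppose that some tiling has all its tiles less than half as wide and less than half as tall as $R$. Apply Lemma \ref{lem:staircase} with $(p,q)=(2,1)$, both to the tiling and to its dual. This gives a supersolution with $\rho_0\ge2$ and a subsolution with $\rho_0\le\frac12$. Hence $M(1)$ has a coorientable taut foliation, and there is no exceptional slope.
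\end{remark}

\begin{example}\label{ex:exception}
Start with a path $s,u,u',t$ of length three. Join $s$ to $u'$ by two paths of length two on one side of it, and join $u$ to $t$ by two paths of length two on the other side. The network is reduced. It has three edge-disjoint paths from $s$ to $t$, so $r_+\ge2$. The distance from $s$ defines a tension of value $3$, which is admissible together with the zero flow, so $r_-\le\frac12$. Thus $M(1)$ is not an L-space.

On the other hand, the branch link has an unknotted component that passes only through the crossings of the original path and of $e_0$. For the slope $1$, it passes over at three of these and under at the fourth, or the reverse. It is therefore a meridian of another strand. So $M(1)$ has an $\R P^3$ summand, is reducible, and carries no taut foliation.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
That (i) implies (ii) is \cite{OS-genus,KR,Bowden}. For the converse, suppose that $Y$ is not an L-space. Each $M_i$ comes from a reduced network and, as shown above, is a knot manifold. By Theorem \ref{thm:known-gluing}(3), there is a rational slope $\gamma\notin\LL_{M_1}^\circ$ with $h(\gamma)\notin\LL_{M_2}^\circ$. By Theorem \ref{thm:detection}, both $\gamma$ and $h(\gamma)$ are detected by taut foliations. Theorem \ref{thm:known-gluing}(2) then gives a coorientable taut foliation of $Y$.
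\end{proof}

\begin{thebibliography}{99}

\bibitem{Bowden} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem{BC} S.~Boyer and A.~Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017).

\bibitem{BGH} S.~Boyer, C.~McA.~Gordon and Y.~Hu, \emph{Slope detection and toroidal 3-manifolds}, arXiv:2106.14378.

\bibitem{BGW} S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem{BSST} R.~L.~Brooks, C.~A.~B.~Smith, A.~H.~Stone and W.~T.~Tutte, \emph{The dissection of rectangles into squares}, Duke Math. J. 7 (1940).

\bibitem{Calegari} D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

\bibitem{CW} D.~Calegari and A.~Walker, \emph{Ziggurats and rotation numbers}, J. Mod. Dyn. 5 (2011).

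\bibitem{Dunfield} N.~M.~Dunfield, \emph{Floer homology, group orderability, and taut foliations of hyperbolic 3-manifolds}, Geom. Topol. 24 (2020).

\bibitem{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{Greene} J.~E.~Greene, \emph{A spanning tree model for the Heegaard Floer homology of a branched double-cover}, J. Topol. 6 (2013).

\bibitem{HRRW} J.~Hanselman, J.~Rasmussen, S.~D.~Rasmussen and L.~Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. 156 (2020).

\bibitem{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{HW} J.~Hanselman and L.~Watson, \emph{A calculus for bordered Floer homology}, Geom. Topol. 27 (2023).

\bibitem{JN} M.~Jankins and W.~Neumann, \emph{Rotation numbers of products of circle homeomorphisms}, Math. Ann. 271 (1985).

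\bibitem{Juhasz} A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, in New ideas in low dimensional topology, World Scientific, 2015.

\bibitem{KR} W.~Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem{LS} P.~Lisca and A.~Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact 3-manifolds, III}, J. Symplectic Geom. 5 (2007).

\bibitem{LN} Q.~Lyu and Z.~Nie, \emph{L-space surgeries on $(1,1)$-knots in $S^1\times S^2$}, arXiv:2608.30925.

\bibitem{Massoni} T.~Massoni, \emph{Taut foliations and contact pairs in dimension three}, arXiv:2405.15635.

\bibitem{MZ} T.~Massoni and J.~Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem{Naimi} R.~Naimi, \emph{Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. 69 (1994).

\bibitem{Nie} Z.~Nie, \emph{Positive braid closures and taut foliations}, arXiv:2602.17863.

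\bibitem{OS-genus} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{OS-branched} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{RR} J.~Rasmussen and S.~D.~Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017).

\bibitem{Turaev} V.~Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
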